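\documentclass[11pt, a4paper]{amsart}
\usepackage[margin=32mm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools,bm}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{proposition*}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\CC{\mathbb{C}}
\def\CP{\mathbb{C}P^1}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cR{\mathcal{R}}
\def\cV{\mathcal{V}}
\def\Cas{\mathsf{C}}
\def\mult{\mathsf{m}}
\def\db{\bar\partial}
\def\ii{{\rm i}}
\newcommand{\pp}[1]{\langle\!\langle #1 \rangle\!\rangle}
\numberwithin{equation}{section}

\begin{document}

\title[Chern-Simons theory and Gaudin hierarchies in any genus]{Four-dimensional Chern-Simons theory\\[1mm] and affine Gaudin hierarchies in any genus}
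\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vicedo showed that the Hamiltonian reduction of four-dimensional Chern-Simons theory over the Riemann sphere is an affine Gaudin model. We carry out the reduction over a compact Riemann surface of any genus, for any meromorphic $1$-form and equivariantly under any finite group. We obtain a Maillet bracket with twist function and a hierarchy of commuting local Hamiltonians. When the group permutes the zeroes of the $1$-form freely, each orbit of zeroes of order $m$ contributes $m$ independent Hamiltonians for every affine exponent, and the hierarchy is maximal among gauge invariant polynomial charges without derivatives.
\end{abstract}

\maketitle

\section{Introduction and summary}

The four-dimensional Chern-Simons theory of Costello, Witten and Yamazaki \cite{C, CWY} is defined on the product of a real surface $\Sigma$ with a Riemann surface $C$ carrying a meromorphic $1$-form $\omega$. Costello and Yamazaki \cite{CY} used it to construct integrable field theories on $\Sigma$ whose spectral parameter lies in $C$. For $C = \CP$, Vicedo \cite{V2} showed that its reduced phase space carries the Poisson bracket and the quadratic Hamiltonian of a non-cyclotomic affine Gaudin model \cite{V1}, in which the poles of the Gaudin Lax matrix are those of $\omega$.

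Our aim is to remove the restrictions on the genus, on equivariance and on the poles, and to extend the quadratic Hamiltonian to a maximal local hierarchy. We begin by fixing the data of the theory.

\medskip

Let $\Sigma = \RR \times S^1$, with coordinates $\tau$ and $\sigma \in \RR/2\pi\ZZ$. Let $C$ be compact and connected, and let $\omega \neq 0$ have polar divisor $D_\omega$. Let $\g$ be a complex semisimple Lie algebra with a non-degenerate invariant symmetric form $\langle \cdot, \cdot \rangle$, and $G$ its simply connected group. The action is
\begin{equation} \label{action}
S[A] = \frac{\ii}{4\pi} \int_{\Sigma \times C} \omega \wedge \langle A, dA + \tfrac23 A \wedge A \rangle, \qquad A = A_\tau d\tau + A_\sigma d\sigma + A_{\bar z} d\bar z.
\end{equation}
A finite group $\Gamma$, possibly trivial, acts faithfully and holomorphically on $C$ preserving $\omega$. It also acts on $\g$ by automorphisms preserving $\langle \cdot, \cdot \rangle$, and all fields are taken to be $\Gamma$-equivariant.

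The boundary conditions are encoded in two $\Gamma$-invariant divisors with
\begin{equation} \label{divisors}
0 \leq D' \leq D, \qquad D + D' \geq D_\omega.
\end{equation}
The poles of $\omega A_\sigma$ are bounded by $D$, and gauge transformations are trivial along $D$. The Lax matrix will be invariant under the larger group of transformations trivial along $D'$. The setting of \cite{V2}, with a pole of $\omega$ placed at infinity, is $D = D_\omega$ and $D' = \infty$. The $\sigma$-models of \cite{CY} on moduli spaces of bundles have $D = D' = \frac12 D_\omega$. We write $Z = \sum_x m_x\, x$ for the divisor of zeroes of $\omega$ outside $\supp D$.

In general $A_{\bar z}$ cannot be gauged away. We bring it instead to a \emph{slice}, which is a family $a(u)$, $u \in \Lambda \subset \CC^N$, giving local coordinates on the moduli space of equivariant bundles framed along $D'$ (see \S\ref{sec: gauge fixing}). Let $\cM$ be the space of solutions $(u(\sigma), L)$ of the Gauss constraint in this gauge, where $L \coloneqq \omega A_\sigma$.

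Finally, let $\mult(n)$ be the multiplicity of $n \geq 1$ as an affine exponent. For simple $\g$ this is the number of exponents congruent to $n$ modulo the Coxeter number, and in general we sum over the simple ideals. In \S\ref{sec: polynomials} we define a space $I_n$ of invariant polynomials on $\g$ of degree $n+1$, with $\dim I_n = \mult(n)$. Writing $K$ for the canonical bundle of $C$, put
\begin{equation*}
\cH_n \coloneqq \big( I_n \otimes H^0(Z, K^{1-n}|_Z) \big)^\Gamma.
\end{equation*}
A section of $K^{1-n}|_Z$ is a jet of order $m_x - 1$ at each zero $x$.

\begin{theorem*}
For any such data and any slice, the following hold.
\begin{itemize}
\item[$(i)$] The Poisson manifold $\cM$ is parametrised by $N$ canonical pairs of fields $(u^i, p_i)$ and by affine currents $J$ attached to $D - D'$. The form $L$ is linear in $p$, $\partial_\sigma u$ and $J$, and
\begin{align} \label{Maillet}
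\{ A_{\sigma 1}(z, \sigma), A_{\sigma 2}(z', \sigma') \} &= \big( [\cR_{12}, A_{\sigma 1}(z, \sigma)] - [\cR_{21}, A_{\sigma 2}(z', \sigma)] - \partial_\sigma \cR_{12} \big) \delta_{\sigma\sigma'} \notag\\
&\qquad - (\cR_{12} + \cR_{21}) \delta'_{\sigma\sigma'}.
\end{align}
Here $\cR_{12} = \cR^0_{12}(z, z'; u(\sigma))/\omega(z')$, where $\cR^0$ is the Cauchy kernel of \S\ref{sec: NUL}, and $\cR_{21}$ is obtained by exchanging both the tensor factors and the points $z, z'$.

\item[$(ii)$] The charges
\begin{equation} \label{charges}
Q = \int_{S^1} d\sigma \sum_{x \in \supp Z} \res_x \sum_k \frac{f_k P_k(L)}{\omega}, \qquad \sum_k P_k \otimes f_k \in \cH_n, \quad n \geq 1,
\end{equation}
are in involution. Each flow $\partial_Q = \{ \cdot, Q \}$ has a Lax partner $M_Q$, and for any two charges
\begin{equation} \label{ZC}
[\partial_Q + M_Q, \partial_\sigma + A_\sigma] = 0, \qquad [\partial_Q + M_Q, \partial_{Q'} + M_{Q'}] = 0.
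\end{equation}

\item[$(iii)$] Suppose that $\Gamma$ acts freely on $\supp Z$, so that $\dim \cH_n = \mult(n) \deg Z/|\Gamma|$. Then linearly independent elements of $\bigoplus_n \cH_n$ give functionally independent charges on $\cM$. Moreover, let $F$ be the integral over $S^1$ of a polynomial in the Taylor coefficients of $L$ at the points of $Z$, invariant under gauge transformations holomorphic near these points. If $F$ commutes with all the charges \eqref{charges}, then it is a linear combination of them and a constant.
\end{itemize}
\end{theorem*}

The time evolution of the gauge theory is generated by one of the charges with $n = 1$, see \S\ref{sec: hierarchy}. The result of \cite{V2} consists of this fact and of part $(i)$, for $C = \CP$, $\Gamma = 1$ and $D = D_\omega$.

\medskip

Several other cases of $(i)$ have been treated since \cite{V2}. Schmidtt \cite{Sc} analysed a $\ZZ_4$-equivariant theory on the sphere. Yanagida \cite{Y} has just derived a dynamical Maillet bracket \cite{M} in genus one with $\omega = dz$, following earlier work of Zotov \cite{Z}. For the equivariant elliptic theory, Lacroix and Wallberg \cite{LW} conjectured that $\omega$ gives the twist function, and this follows from $(i)$, see \S\ref{sec: NUL}. In arbitrary genus, zero curvature equations and their phase spaces were studied by Krichever \cite{K} and by Levin, Olshanetsky and Zotov \cite{LOZ}, who obtain conserved charges by diagonalising the Lax operator. The Lagrangian theory is developed in \cite{CY, De, BSV2}. The use of a Green function of $\db$ as an $r$-matrix is familiar from finite-dimensional Hitchin systems \cite{En, Do, BDOZ}.

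Polynomial local charges go back to Evans, Hassan, MacKay and Mountain \cite{EHMM} for the principal chiral model, and to Evans \cite{Ev} for exceptional groups. Lacroix, Magro and Vicedo \cite{LMV} attached one tower of them to each regular zero of a rational twist function, for $\g$ of classical type. They proved the second equation in \eqref{ZC} in types B, C and D, and conjectured it in type A. Recently Zeng, He and Wu \cite{ZHW} constructed such towers in all types, at simple zeroes, in a doubled Chern-Simons theory on the sphere.

To our knowledge, the new statements are \eqref{Maillet} for general $(C, \omega, \Gamma)$, the hierarchy $(ii)$ in higher genus, its additional towers at multiple zeroes, and part $(iii)$. We also prove the conjecture of \cite{LMV} for finite non-cyclotomic zeroes, see Remark \ref{rem: LMV}.

\medskip

Part $(i)$ is proved in \S\ref{sec: Ham} and \S\ref{sec: Gaudin}, and parts $(ii)$ and $(iii)$ in \S\ref{sec: local}. Examples and the limits of the result are discussed in \S\ref{sec: discussion}.

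\section{Hamiltonian analysis over an arbitrary curve} \label{sec: Ham}

\subsection{Fields and action}

The finite set $\bm x \coloneqq \supp D \cup \supp Z$ contains all zeroes and poles of $\omega$. For $E = D$ or $D'$ we use the following spaces of equivariant $\g$-valued objects on $C$:
\begin{itemize}
\item $\cA^0(E)$, the smooth functions which are holomorphic near $\bm x$ and vanish along $E$, with multiplicities;
\item $\cA^{1,0}(E)$, the $(1,0)$-forms which are smooth away from $\bm x$ and meromorphic near $\bm x$, with poles bounded by $E$;
\item $\cA^{0,1}$ and $\cA^{1,1}$, the smooth forms of these types which vanish near $\bm x$.
\end{itemize}
A \emph{loop} in one of these spaces is a smooth family parametrised by $\sigma \in S^1$, with the neighbourhood of $\bm x$ independent of $\sigma$. The fields at a fixed time are a loop $a = A_{\bar z} d\bar z$ in $\cA^{0,1}$ and a loop $\Phi = \omega A_\sigma$ in $\cA^{1,0}(D)$. The vanishing of $a$ near $\bm x$ means that we use a holomorphic frame there. All boundary terms then become residues.

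Introduce the operators $\db_a \coloneqq \db + [a, \cdot]$ and $\nabla \coloneqq \omega \wedge \partial_\sigma + [\Phi, \cdot]$, where $\db$ is always computed away from the poles, and the pairings
\begin{equation*}
(\alpha, \beta)_C \coloneqq \frac{1}{2\pi\ii} \int_C \langle \alpha \wedge \beta \rangle, \qquad \pp{\alpha, \beta} \coloneqq \int_{S^1} d\sigma \, (\alpha, \beta)_C.
\end{equation*}
For a function $\varepsilon$, a $(1,0)$-form $\Psi$ and a $(0,1)$-form $\eta$ as above, integration by parts on $C$ and on $S^1$ gives
\begin{subequations}
\begin{align}
\label{Stokes} (\Psi, \db_a \varepsilon)_C &= (\db_a \Psi, \varepsilon)_C + \sum_x \res_x \langle \varepsilon, \Psi \rangle,\\
\label{skew} \pp{\nabla \varepsilon, \eta} &= - \pp{\nabla \eta, \varepsilon}.
\end{align}
\end{subequations}
Up to boundary terms, the action \eqref{action} is
\begin{equation} \label{first order}
S = \int d\tau \big( \pp{\Phi, \partial_\tau a} - \pp{\mu, A_\tau} \big), \qquad \mu \coloneqq \db_a \Phi + \omega \wedge \partial_\sigma a.
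\end{equation}
This is the bulk action of \cite[\S 2.1]{V2} written without coordinates.

\subsection{Phase space}

The kinetic term in \eqref{first order} defines the symplectic form
\begin{equation*}
\Omega(Y, Y') = \pp{\delta' \Phi, \delta a} - \pp{\delta \Phi, \delta' a}, \qquad Y = (\delta a, \delta \Phi), \quad Y' = (\delta' a, \delta' \Phi).
\end{equation*}
The field $A_\tau$ imposes the Gauss constraint $\mu = 0$, whose linearisation is
\begin{equation} \label{linearised}
\delta \mu = \db_a \delta \Phi + \nabla \delta a = 0.
\end{equation}
On the constraint surface we have $\db_a \nabla + \nabla \db_a = 0$.

Let $\cG(E)$ be the group of loops of equivariant maps $C \to G$ which are holomorphic near $\bm x$ and equal to the identity along $E$. Its infinitesimal action is $Y_\varepsilon = (\db_a \varepsilon, \nabla \varepsilon)$. By \eqref{divisors} the group $\cG(D')$ preserves the space of fields, and it preserves $\Omega$ and the constraint. If $\varepsilon$ is a loop in $\cA^0(D)$ then $\Omega(Y_\varepsilon, \cdot) = \pp{\delta\mu, \varepsilon}$. So $\mu$ is the moment map of $\cG(D)$, and the reduced phase space is $\mu^{-1}(0)/\cG(D)$.

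A Hamiltonian vector field of a function $F$ on $\mu^{-1}(0)$ is a solution $Y_F$ of \eqref{linearised} such that $\Omega(Y_F, Y) = dF(Y)$ for every solution $Y$. The reduced bracket is
\begin{equation*}
\{ F', F \} \coloneqq \Omega(Y_{F'}, Y_F) = dF'(Y_F) = - dF(Y_{F'}).
\end{equation*}
The last two expressions show that it does not depend on the choice of $Y_F$ or $Y_{F'}$. The brackets in \cite{V2} are normalised to be $2\pi$ times these.

\subsection{Gauge fixing} \label{sec: gauge fixing}

Consider a holomorphic family $a(u) \in \cA^{0,1}$, with $u$ in an open set $\Lambda \subset \CC^N$, whose members vanish on a fixed $\Gamma$-stable open set $C_0 \supset \bm x$. Put $a_i \coloneqq \partial a/\partial u^i$ and $\db_u \coloneqq \db_{a(u)}$. Let $\g_u$ be the bundle $C \times \g$ with holomorphic structure $\db_u$. We call the family a \emph{slice} if, for all $u$,
\begin{equation} \label{slice}
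H^0(C, \g_u(-D'))^\Gamma = 0 \quad \text{and the $a_i$ form a basis of } H^1(C, \g_u(-D'))^\Gamma.
\end{equation}
By Dolbeault's theorem every $\eta \in \cA^{0,1}$ then has a unique decomposition
\begin{equation} \label{Green}
\eta = \db_u (R \eta) + \kappa^i(\eta) a_i, \qquad R\eta \in \cA^0(D'), \quad \kappa^i(\eta) \in \CC.
\end{equation}
Here $R \eta$ is holomorphic near $\bm x$ because $\eta$, $a(u)$ and the $a_i$ vanish there. The pair $(R, \kappa)$ inverts a holomorphic family of isomorphisms between Sobolev spaces, so it depends holomorphically on $u$.

A slice passes through every $a(0)$ which satisfies the first condition in \eqref{slice}. Indeed, by the local $\db$-lemma and averaging over $\Gamma$, a basis of $H^1$ can be represented by forms $a_i \in \cA^{0,1}$. Invertibility is an open condition, so $a(0) + u^i a_i$ is a slice for small $u$.

By Serre duality, \eqref{slice} implies that
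\begin{equation} \label{H1 zero}
H^1(C, \g_u \otimes K(D'))^\Gamma = 0,
\end{equation}
and that $H^0(C, \g_u \otimes K(D'))^\Gamma$ has a basis $\theta^i$ with $(\theta^i, a_j)_C = \delta^i_j$. Hence for each $\varpi \in \cA^{1,1}$ there is a unique $R^* \varpi \in \cA^{1,0}(D')$ such that
\begin{equation} \label{R star}
\db_u R^* \varpi = \varpi, \qquad (R^* \varpi, a_i)_C = 0.
\end{equation}
Pair these forms with \eqref{Green}. The residues in \eqref{Stokes} vanish, and we obtain
\begin{equation} \label{transpose}
(\theta^i, \eta)_C = \kappa^i(\eta), \qquad (R^* \varpi, \eta)_C = (\varpi, R\eta)_C.
\end{equation}

Now let $\cM$ be the set of pairs $(u, L)$, with $u$ a loop in $\Lambda$ and $L$ a loop in $\cA^{1,0}(D)$, such that $\mu(a(u), L) = 0$. In particular $L$ is meromorphic on $C_0$. The gauge action gives a map $\cG(D') \times \cM \to \mu^{-1}(0)$ which is bijective on tangent spaces. Indeed, by \eqref{Green} any solution of \eqref{linearised} at $(a(u), L)$ is uniquely the sum of $Y_\varepsilon$, with $\varepsilon = R\, \delta a$, and the tangent vector to $\cM$ given by
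\begin{equation} \label{projection}
\delta u^i = \kappa^i(\delta a), \qquad \delta L = \delta \Phi - \nabla R\, \delta a.
\end{equation}
We use this map as a chart. In it the reduced phase space is $(\cG(D')/\cG(D)) \times \cM$, where the first factor consists of edge modes, cf. \cite{BSV1}. Functions on $\cM$ are identified with $\cG(D')$-invariant functions on the chart.

\subsection{Reduced Poisson bracket}

Let $F$ be a function on $\cM$ with differential
\begin{equation} \label{dF}
dF = \pp{\delta L, \eta} + \int_{S^1} d\sigma \, \alpha_i \delta u^i,
\end{equation}
for a loop $\eta$ in $\cA^{0,1}$ and smooth functions $\alpha_i(\sigma)$. By invariance it is enough to find $Y_F$ at points of $\cM$. Substituting \eqref{projection} and using \eqref{skew} and \eqref{transpose}, we get
\begin{equation*}
dF(Y) = \pp{\delta \Phi, \eta} + \pp{\Psi, \delta a}, \qquad \Psi \coloneqq R^* \nabla \eta + \alpha_i \theta^i.
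\end{equation*}
The vector $Y_F \coloneqq (\eta, - \Psi)$ satisfies \eqref{linearised} because $\db_u \Psi = \nabla \eta$. It is therefore a Hamiltonian vector field of $F$. Its projection \eqref{projection} to $\cM$ is
\begin{equation} \label{flow}
\partial_F u^i = \kappa^i(\eta), \qquad \partial_F L = - R^* \nabla \eta - \nabla R \eta - \alpha_i \theta^i.
\end{equation}
Inserting this into the differential of a second function $F'$, with data $(\eta', \alpha')$, gives
\begin{equation} \label{bracket}
\{ F', F \} = \pp{\nabla R \eta', \eta} - \pp{\nabla R \eta, \eta'} + \int_{S^1} d\sigma \big( \alpha'_i \kappa^i(\eta) - \alpha_i \kappa^i(\eta') \big).
\end{equation}

\begin{remark} \label{rem: bc}
The poles of $\Psi$ are bounded by $D'$. So $Y_F$ is tangent to any submanifold defined by conditions on the polar part of $\Phi$ modulo $\cA^{1,0}(D')$. The bracket \eqref{bracket} is therefore unchanged by further boundary conditions of this kind.
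\end{remark}

\section{Connection with affine Gaudin models} \label{sec: Gaudin}

\subsection{Gaudin variables}

The quotient $\mathfrak d \coloneqq \cA^0(D')/\cA^0(D)$ is a finite-dimensional Lie algebra of equivariant $\g$-valued jets at the points of $D$. For a loop $\varepsilon$ in $\mathfrak d$ define
\begin{equation*}
J_\varepsilon \coloneqq \int_{S^1} d\sigma \sum_{x \in \supp D} \res_x \langle \varepsilon, L \rangle, \qquad p_i \coloneqq (L, a_i)_C.
\end{equation*}
The $\mathfrak d^*$-valued field $J$ records the polar part of $L$ modulo $\cA^{1,0}(D')$. By \eqref{H1 zero}, each value of $J$ is attained by a unique $L_J \in H^0(C, \g_u \otimes K(D))^\Gamma$ with $(L_J, a_i)_C = 0$. The general solution of the Gauss constraint is therefore
\begin{equation} \label{Gaudin Lax}
L = L_J + p_i \theta^i - R^*(\omega \wedge a_i) \, \partial_\sigma u^i,
\end{equation}
and $(u, p, J)$ are unconstrained coordinates on $\cM$.

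To compute their brackets, represent $\varepsilon$ by a function supported in $C_0$. Then $J_\varepsilon = \pp{L, \db \varepsilon}$ by \eqref{Stokes}, so its data in \eqref{dF} satisfy $R \eta = \varepsilon$, $\kappa(\eta) = 0$ and $\alpha = 0$. From \eqref{bracket}, \eqref{skew} and \eqref{Stokes} we find
\begin{align} \label{currents}
\{ J_{\varepsilon'}, J_\varepsilon \} &= \pp{\nabla \varepsilon', \db \varepsilon} - \pp{\db \nabla \varepsilon', \varepsilon} \notag\\
&= J_{[\varepsilon', \varepsilon]} + \int_{S^1} d\sigma \sum_{x \in \supp D} \res_x \langle \partial_\sigma \varepsilon', \varepsilon \rangle \, \omega.
\end{align}
The function $\int d\sigma \, b^i(\sigma) p_i$ has $\eta = b^i a_i$, so that $R\eta = 0$ and $\kappa^i(\eta) = b^i$. It also has $\alpha_j = b^i (L, \partial a_i/\partial u^j)_C$. Since $\partial a_i/\partial u^j$ is symmetric in $i, j$ and the $a_i$ vanish on $C_0$, the only other non-zero bracket is
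\begin{equation*}
\{ u^i(\sigma), p_j(\sigma') \} = \delta^i_j \delta_{\sigma\sigma'}.
\end{equation*}

The algebra \eqref{currents} is the Takiff current algebra of an affine Gaudin model \cite{V1}, with levels read off from $\omega$. The canonical pairs, and the last two terms of \eqref{Gaudin Lax}, account for the moduli of bundles.

\subsection{Non-ultralocal algebra} \label{sec: NUL}

Let $z \in C \setminus \bm x$. An element of $\Gamma$ which fixes $z$ preserves $\omega(z) \neq 0$, so it has derivative $1$ at $z$ and is the identity. Let $\Cas_{12}$ be the split Casimir of $\g$. By \eqref{H1 zero} there is a unique $\g \otimes \g$-valued $1$-form $\cR^0_{12}(z, z'; u)$ in the variable $z'$ with the following properties, all referring to the second tensor factor:
\begin{itemize}
\item it is equivariant and meromorphic for $\db_u$;
\item it has simple poles on the orbit $\Gamma z$, with residue $\Cas_{12}/|\Gamma|$ at $z$, and its other poles are bounded by $D'$;
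\item $(\cR^0_{12}(z, \cdot), a_i)_C = 0$ for all $i$.
\end{itemize}
Formula \eqref{Stokes} remains valid for forms with additional simple poles. It gives $(\cR^0_{12}(z, \cdot), \db_u \varepsilon)_C = \varepsilon(z)$ for $\varepsilon \in \cA^0(D')$. Comparing with \eqref{Green}, we see that $\cR^0$ is the integral kernel of $R$.

Apply \eqref{bracket} to the functions $\pp{L, \eta}$ with $\eta$ fixed, and divide by $\omega(z) \omega(z')$. As an identity of distributions on $(S^1 \times (C \setminus \bm x))^2$, the result is
\begin{align*}
\{ A_{\sigma 1}(z, \sigma), A_{\sigma 2}(z', \sigma') \} &= \big( \partial_{\sigma'} + \operatorname{ad} A_{\sigma 2}(z', \sigma') \big) (\cR_{21} \delta_{\sigma\sigma'})\\
&\qquad - \big( \partial_\sigma + \operatorname{ad} A_{\sigma 1}(z, \sigma) \big) (\cR_{12} \delta_{\sigma\sigma'}).
\end{align*}
Expanding, with $\delta'_{\sigma\sigma'} = \partial_\sigma \delta_{\sigma\sigma'}$, gives \eqref{Maillet}. This proves part $(i)$.

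\medskip

When $N = 0$ the $\cR$-matrix is non-dynamical. For instance, let $C = \CP$, $D' = \infty$ and $a = 0$. Let $\ZZ_T$ act by $z \mapsto e^{2\pi\ii/T} z$ and by an automorphism $\vartheta$ of $\g$. Both cohomology groups in \eqref{slice} vanish, and the three properties above are satisfied by
\begin{equation*}
\cR^0_{12}(z, z') = \frac1T \sum_{k=0}^{T-1} \frac{\vartheta_1^k \Cas_{12}}{z' - e^{-2\pi\ii k/T} z} \, dz'.
\end{equation*}
For $T = 1$ we recover the bracket of \cite{V2}, and in general the cyclotomic bracket of \cite{V1}. The divisor $D$ may exceed $D_\omega$, so the pole condition of \cite{V2} is not needed.

Next, let $C$ be a torus, $\g = \mathfrak{sl}_k$, $D' = 0$ and $a = 0$. Let $\ZZ_k \times \ZZ_k$ act by translations and by conjugation with the clock and shift matrices. Both groups in \eqref{slice} are isomorphic to $\g^\Gamma = 0$. The properties of $\cR^0$ are then those which characterise Belavin's elliptic $r$-matrix \cite{Be}. So $\omega/dz$ is the twist function, as conjectured in \cite{LW}. By Remark \ref{rem: bc}, this holds whatever conditions are imposed on the polar part of $\Phi$.

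\section{Local Hamiltonians} \label{sec: local}

\subsection{Observables at points of the curve} \label{sec: point}

Fix a finite $\Gamma$-stable set $X$ with $\supp Z \subset X \subset C_0 \setminus \supp D$. Let $\cV$ be the space of loops of equivariant germs $\Phi$ of holomorphic $\g$-valued $1$-forms along $X$. For loops of meromorphic germs of functions $U$ and of $1$-forms $\Psi$, put
\begin{equation*}
\Res(U, \Psi) \coloneqq \int_{S^1} d\sigma \sum_{x \in X} \res_x \langle U, \Psi \rangle.
\end{equation*}
Note that $\Res(U', \nabla U) = - \Res(U, \nabla U')$.

Consider a smooth functional $F$ of a finite jet of $\Phi \in \cV$, with $dF = \Res(U, \delta\Phi)$. Its gradient $U$ is an equivariant germ, defined up to holomorphic terms, which we assume to be smooth in $\sigma$ and $\Phi$. We call $F$ a \emph{point observable} if it is invariant under $\delta \Phi = \nabla \varepsilon$ for all holomorphic germs $\varepsilon$. Equivalently,
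\begin{equation} \label{invariance}
\nabla U \text{ is holomorphic along } X.
\end{equation}
Evaluating $F$ on $L$ gives a function on $\cM$, and we now compute its flow.

Let $\varrho$ be a $\Gamma$-invariant cut-off function, supported in small discs around $X$ and equal to $1$ near $X$. For any equivariant meromorphic germ $U$ put
\begin{equation*}
\eta \coloneqq U \db \varrho, \qquad \mathsf M_u(U) \coloneqq \varrho U - R \eta.
\end{equation*}
By \eqref{Green} we have $\db_u \mathsf M_u(U) = \kappa^i(\eta) a_i$. Therefore
\begin{equation} \label{M unique}
\begin{gathered}
\text{$\mathsf M_u(U)$ has the polar part of $U$ along $X$, vanishes along $D'$,}\\
\text{and $\db_u \mathsf M_u(U)$ lies in the span of the $a_i$.}
\end{gathered}
\end{equation}
By the uniqueness in \eqref{Green}, no other equivariant function, smooth away from $X$, has these properties.

For a point observable, Stokes's theorem gives $dF = \pp{\delta L, \eta}$. Also $\nabla \eta = - \db_u (\varrho \nabla U)$. By \eqref{invariance} the form $\varrho \nabla U$ is smooth, and its support is disjoint from those of the $a_i$. Hence $R^* \nabla \eta = - \varrho \nabla U$ by \eqref{R star}, and \eqref{flow} becomes
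\begin{equation} \label{Lax}
\partial_F\, a(u) = \db_u M_F, \qquad \partial_F L = \nabla M_F, \qquad M_F \coloneqq \mathsf M_u(U).
\end{equation}
Let $F'$ be a second point observable, with gradient $U'$. By \eqref{invariance}, the functional $B \coloneqq \Res(U', \nabla U)$ on $\cV$ is unchanged when holomorphic germs are added to $U$ or $U'$. It follows that
\begin{equation} \label{residue bracket}
\{ F', F \} = \Res(U', \nabla M_F) = B(L).
\end{equation}
The global geometry of $C$ has dropped out of this formula.

\medskip

We claim that the curvature
\begin{equation*}
\mathcal F \coloneqq \partial_F M' - \partial_{F'} M + [M, M'], \qquad M \coloneqq M_F, \quad M' \coloneqq M_{F'},
\end{equation*}
\emph{vanishes whenever $B$ vanishes identically on $\cV$}.

Differentiating $\partial_{F'} a = \db_u M'$ along $\partial_F$ gives $\partial_F \partial_{F'} a = \db_u \partial_F M' + [\db_u M, M']$. Antisymmetrising in $F$ and $F'$, we obtain
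\begin{equation*}
\db_u \mathcal F = \big( [\partial_F, \partial_{F'}] u^i \big) a_i.
\end{equation*}
Moreover $\mathcal F$ vanishes along $D'$. By \eqref{M unique} it remains to show that $\mathcal F$ has no polar part.

Add fixed holomorphic germs to $U$ and $U'$ so that they equal $M$ and $M'$ at the point $\Phi = L$. The variation of $B$ at this point is
\begin{equation*}
\delta B = \Res(\delta U', \nabla M) - \Res(\delta U, \nabla M') + \Res([M, M'], \delta \Phi).
\end{equation*}
The first term is the second derivative of $F'$ in the directions $\delta \Phi$ and $\nabla M = \partial_F L$. By the symmetry of second derivatives it equals $\Res(\partial_F M', \delta\Phi)$. The second term is treated in the same way, so $\delta B = \Res(\mathcal F, \delta\Phi)$ for all $\delta \Phi \in \cV$. If $B$ vanishes identically then $\mathcal F$ is holomorphic along $X$, and the claim follows.

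\subsection{Invariant polynomials} \label{sec: polynomials}

For a polynomial $P$ on $\g$, let $P^\sharp : \g \to \g$ be its gradient with respect to $\langle \cdot, \cdot \rangle$. If $P$ is invariant then $[v, P^\sharp(v)] = 0$ for all $v \in \g$. For two polynomials define the $1$-form $\beta(H, P) \coloneqq \langle H^\sharp, dP^\sharp \rangle$ on $\g$.

\begin{proposition*}
There is a subspace $I = \bigoplus_{n \geq 1} I_n$ of $\CC[\g]^G$, stable under automorphisms of $\g$, with the following properties. The space $I_n$ lies in degree $n+1$ and has dimension $\mult(n)$, and $I_1$ consists of all quadratic invariants. For $H \in \CC[\g]^G$, the forms $\beta(H, P)$ are closed for all $P \in I$ if and only if $H \in \CC \oplus I$.
\end{proposition*}

Polynomials of these degrees with closed $\beta$ were obtained by Evans \cite{Ev} from the Drinfeld-Sokolov hierarchies. We also need the dimension count and the converse, so we give a direct proof. It applies Magri's argument \cite{Ma} to the flat pencil of Saito and Dubrovin \cite{Sa, Du}. The converse is a polynomial version of the completeness of the principal hierarchy \cite{DZ}.

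\begin{proof}
\emph{Step 1: reductions.} Take $I$ to be the sum of the spaces constructed below for the simple ideals. The form $\beta$ vanishes on polynomials from different ideals. If $P$ is the quadratic form of one ideal, closedness of $\beta(H, P)$ says that the mixed second derivatives of $H$ between that ideal and the others vanish. So we may assume that $\g$ is simple.

Let $\h$ be a Cartan subalgebra with Weyl group $W$, and identify $\CC[\g]^G$ with $\CC[\h]^W$. As observed in \cite{Ev}, the form $\beta(H, P)$ is closed as soon as its restriction to $\h$ is. Indeed, the restriction is then $dS$ with $S \in \CC[\h]^W$. At a regular $v \in \h$, gradients of invariants lie in $\h$ and $dP^\sharp([Y, v]) = [Y, P^\sharp(v)]$ is orthogonal to $\h$. So the invariant form $\beta(H,P) - dS$ vanishes on $\h \oplus [\g, v] = \g$, and hence everywhere by density. From now on we work on $\h$.

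We use the following facts from \cite[Ch.~V, \S\S 5--6]{Bo}. We have $\CC[\h]^W = \CC[w_1, \ldots, w_r]$, with degrees $d_1 \leq \ldots \leq d_{r-1} < d_r = h$ and $\sum_i (d_i - 1) = rh/2$. The map $\chi = (w_1, \ldots, w_r) : \h \to \CC^r$ is locally invertible at regular points. With $\zeta = e^{2\pi\ii/h}$, a Coxeter element $c$ has eigenvalues $\zeta^{1 - d_i}$, and it has a regular eigenvector $\xi$ of eigenvalue $\zeta$. Then $w_i(\xi) = \zeta^{d_i} w_i(\xi)$ vanishes for $i < r$, and we scale $\xi$ so that $\chi(\xi) = e \coloneqq (0, \ldots, 0, 1)$.

\smallskip

\emph{Step 2: definition of $I$.} Let $y(w)$ be the germ at $w = 0$ defined by $\chi(y(w)) = w + e$ and $y(0) = \xi$. Expand it as $\xi + \sum_{n \geq 1} y_n(w)$, with $y_n$ of weighted degree $n+1$, and set
\begin{equation*}
I_n \coloneqq \{ \ell \circ y_n : \ell \in \h^* \}.
\end{equation*}
By homogeneity, for bounded $w$ and large $\lambda$,
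\begin{equation} \label{y lambda}
y^\lambda(w) \coloneqq \lambda \xi + \sum_{n \geq 1} \lambda^{-n} y_n(w) \qquad \text{satisfies} \qquad \chi(y^\lambda(w)) = w + \lambda^h e.
\end{equation}
Up to scale, $\partial_r \coloneqq \partial/\partial w_r$ is the only derivation of $\CC[\h]^W$ of degree $-h$. Other choices of the $w_i$ and of $\xi$ therefore change $y^\lambda$ only by a rescaling of $\lambda$ and an element of $W$. Thus $I$ is canonical, and in particular stable under automorphisms.

Local uniqueness in \eqref{y lambda} gives $y^{\zeta\lambda} = c\, y^\lambda$, that is, $c\, y_n = \zeta^{-n} y_n$. Let $\ell_i$ be the basis of $\h^*$ dual to an eigenbasis of $c$ with eigenvalues $\zeta^{1 - d_i}$. Then $I$ is spanned by the polynomials $P_{i,k} \coloneqq \ell_i \circ y_{d_i - 1 + kh}$ with $k \geq 0$. Only the $P_{i,0}$ can have terms linear in $w$, and the Jacobian of $y$ at $0$ is invertible. So $\det (\partial P_{i,0}/\partial w_j)$, which has degree zero, is a non-zero constant.

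Equation \eqref{y lambda} also gives $\partial_\lambda y^\lambda = h \lambda^{h-1} \partial_r y^\lambda$, whence
\begin{equation*}
\partial_r y_{h-1} = \frac{\xi}{h}, \qquad \partial_r y_{n+h} = - \frac{n}{h} \, y_n \quad (n \geq 1).
\end{equation*}
Thus $\partial_r^k P_{i,k}$ is a non-zero multiple of $P_{i,0}$. It follows that the $P_{i,k}$ are linearly independent, that $\dim I_n = \mult(n)$, and that
\begin{equation} \label{onto}
\partial_r I = \CC \oplus I.
\end{equation}

\smallskip

\emph{Step 3: closedness.} Put $g^{ij} \coloneqq \langle w_i^\sharp, w_j^\sharp \rangle$ and $\gamma^{ij} \coloneqq \langle w_i^\sharp, dw_j^\sharp \rangle$. By Solomon's theorem \cite{So}, invariant polynomial $1$-forms on $\h$ are $\CC[w]$-linear combinations of the $dw_k$, so we may write $\gamma^{ij} = \gamma^{ij}_k dw_k$. Both $g^{ij}$ and $\gamma^{ij}_k$ have degree less than $2h$, so they are at most linear in $w_r$. We denote their $w_r$-derivatives by a dot. Since $\gamma^{ij}_r$ has degree less than $h$, we have $\dot\gamma^{ij}_r = 0$.

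For functions $F, H$ of $w$, with partial derivatives $F_i, H_j$, define
\begin{equation*}
\beta_t(F, H) \coloneqq F_i \big( g^{ij}(w + te) \, dH_j + H_j \gamma^{ij}(w + te) \big) = \beta(F, H) + t \dot\beta(F, H).
\end{equation*}
These forms have two properties:
\begin{equation} \label{pencil}
\beta_t(F, H) + \beta_t(H, F) \text{ is exact}, \qquad \beta_{\lambda^h}(F, \ell \circ y^\lambda) = 0.
\end{equation}
The first follows from $\gamma^{ij} + \gamma^{ji} = dg^{ij}$. For the second, translation by $\lambda^h e$ turns $\beta_{\lambda^h}$ into $\beta$, and turns $\ell \circ y^\lambda$ into the linear function $\ell$ on $\h$, whose gradient is constant.

By \eqref{pencil}, the form $\beta_t(\ell \circ y^\lambda, \ell' \circ y^{\lambda'})$ is closed at $t = \lambda^h$ and at $t = \lambda'^h$. It is affine in $t$, so it is closed at $t = 0$ when these values differ, and by continuity when they agree. Expanding in $\lambda$ and $\lambda'$ shows that $\beta(P, P')$ is closed for all $P, P' \in I$.

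\smallskip

\emph{Step 4: the converse.} Suppose that $\beta(H, P)$ is closed for all $P \in I$. Then $\beta_t(H, \ell \circ y^\lambda)$ is closed at $t = 0$ and at $t = \lambda^h$, so $\dot\beta(H, P)$ is closed for all $P \in I$. The Lie derivative of $\beta(H, P)$ along $\partial_r$ is
\begin{equation*}
\dot\beta(H, P) + \beta(\partial_r H, P) + \beta(H, \partial_r P).
\end{equation*}
By \eqref{onto}, it follows that $\partial_r H$ satisfies the same hypothesis as $H$. By induction on the degree in $w_r$ we may assume that $\partial_r H \in \CC \oplus I$. Using \eqref{onto} again, we subtract an element of $I$ from $H$ to arrange that $\partial_r H = 0$.

The form $\dot\beta(P, H) = P_i (\dot g^{ij} dH_j + H_j \dot\gamma^{ij})$ is closed by \eqref{pencil}, and it now has no $dw_r$ component. By Cartan's formula its Lie derivative along $\partial_r$ vanishes. This derivative is $\dot\beta(\partial_r P, H)$. Hence $\dot\beta(P, H) = 0$ for all $P \in I$. Taking for $P$ the polynomials $P_{k,0}$, whose Jacobian is invertible, we get
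\begin{equation} \label{linear system}
\dot g^{ij} dH_j + H_j \dot\gamma^{ij} = 0, \qquad i = 1, \ldots, r.
\end{equation}

The polynomial $\det (g^{ij})$ has degree $rh$. Its value at $e$ is therefore its coefficient of $w_r^r$, which is the constant $\det (\dot g^{ij})$. This value is non-zero because $\xi$ is regular. So along each ray \eqref{linear system} is a linear ordinary differential equation for the $H_j$. Subtracting a combination of the $P_{i,0}$ with $i < r$, which do not involve $w_r$, we can arrange that all $H_j(0)$ vanish. Then $H$ is constant.
\end{proof}

\subsection{Commuting flows} \label{sec: hierarchy}

Choose local coordinates $z$, centred at the points of $Z$, on which $\Gamma$ acts linearly. Write $\omega = \varphi \, dz$ and $L = \cL \, dz$. Represent sections of $K^{1-n}|_Z$ as $f \, dz^{1-n}$, with $f$ a polynomial of degree less than $m_x$ at each $x$. The charge \eqref{charges} has the equivariant gradient
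\begin{equation} \label{gradient}
U = \sum_k \frac{f_k}{\varphi} P_k^\sharp(\cL), \qquad \text{with} \qquad \nabla U = \sum_k f_k \, \partial_\sigma P_k^\sharp(\cL) \, dz,
\end{equation}
where we used $[\cL, P_k^\sharp(\cL)] = 0$. So \eqref{invariance} holds and $Q$ is a point observable. For two such charges,
\begin{equation*}
B = \sum_{k, l} \sum_{x \in \supp Z} \res_x \frac{f'_l f_k \, dz}{\varphi} \int_{S^1} d\sigma \, \big\langle P_l'^{\,\sharp}(\cL), \partial_\sigma P_k^\sharp(\cL) \big\rangle.
\end{equation*}
For each $z$, the inner integral is that of the closed form $\beta(P'_l, P_k)$ along a loop in $\g$. So $B$ vanishes identically on $\cV$. The charges commute by \eqref{residue bracket}. The two equations \eqref{ZC} follow from \eqref{Lax} and from the claim in \S\ref{sec: point}. This proves part $(ii)$. The first of these equations also shows that every flow preserves the conjugacy class of the monodromy of $A_\sigma(z)$.

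\medskip

To recover the dynamics of the gauge theory, choose numbers $\epsilon_x$, constant on $\Gamma$-orbits, and take
\begin{equation} \label{Ham}
H = - \frac12 \sum_{x \in \supp Z} \epsilon_x \int_{S^1} d\sigma \, \res_x \langle A_\sigma, A_\sigma \rangle \, \omega.
\end{equation}
This charge comes from $\cH_1$, and on the sphere it is the Hamiltonian of \cite{V2}. Its gradient at $x$ is $- \epsilon_x A_\sigma$. With $A_\tau \coloneqq M_H$, the equations \eqref{Lax} and $\mu = 0$ are the three field equations of \eqref{first order} away from $\bm x$. The field $A_\tau$ vanishes along $D'$, and $A_\tau + \epsilon_x A_\sigma$ is regular at each $x \in \supp Z$. Conversely, any solution with $a = a(u)$ and with these boundary conditions has $A_\tau = M_H$, by \eqref{M unique}.

\begin{remark} \label{rem: LMV}
The proof of $(ii)$ uses only the closedness of the forms $\beta(P', P)$. It therefore applies to the type A polynomials of \cite{EHMM}, which are the ones used in \cite{LMV}. Take $C = \CP$, $D' = \infty$ and $D$ large enough to bound the poles of the Lax matrix. Then $M_Q$ is the equivariant rational function with polar part $U$ which vanishes at infinity. The second equation in \eqref{ZC} is the identity conjectured in \cite{LMV}, for rational Lax matrices and non-cyclotomic regular zeroes in $\CC$.
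\end{remark}

\subsection{Independence and maximality}

Assume now that $\Gamma$ acts freely on $\supp Z$, and take $X = \supp Z$. Equivariant germs are then freely determined by their values at one point of each orbit. Summing over such representatives, put
\begin{equation*}
\cO \coloneqq \bigoplus_x \CC[z]/(z^{m_x}), \qquad \tr f \coloneqq \sum_x \res_x \frac{f \, dz}{\varphi}, \qquad V \coloneqq \g \otimes \cO.
\end{equation*}
The pairing $\tr(ff')$ on $\cO$ is non-degenerate, and $\cH_n \cong I_n \otimes \cO$. Let $j(\sigma) \in V$ be the class of $\cL$. Up to a factor $|\Gamma|$, the charge associated with $P \otimes f$ is
\begin{equation*}
Q_{P, f} = \int_{S^1} d\sigma \, \tr \big( f P(j) \big).
\end{equation*}

Call a homogeneous polynomial $q$ of degree $d \geq 1$ on $V$ \emph{balanced} if its polarisation satisfies $q(f v_1, v_2, \ldots) = q(v_1, f v_2, \ldots)$ for all $f \in \cO$. Such polynomials are the linear forms on $S^d_{\cO} V = S^d \g \otimes \cO$. Since $\tr$ is non-degenerate,
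\begin{equation} \label{balanced}
\begin{gathered}
\text{the map $P \otimes f \mapsto \tr(f P(\cdot))$ is a bijection from $S^d \g^* \otimes \cO$}\\
\text{onto the balanced polynomials of degree $d$.}
\end{gathered}
\end{equation}

\medskip

In higher genus the periodicity of $u$ constrains the loop $j$. We therefore begin by constructing enough points of $\cM$.

For $v \in V$, the polar part $v/\varphi$ is well defined. We can write $\db_u \mathsf M_u(v/\varphi) = b^i(u, v) a_i$, with $b$ holomorphic in $u$ and linear in $v$. Suppose that two loops $u$ and $j$ satisfy
\begin{equation} \label{ODE}
\partial_\sigma u^i = b^i(u, j).
\end{equation}
Then $L \coloneqq \omega \, \mathsf M_u(j/\varphi)$ satisfies $\db_u L = - \omega \wedge \partial_\sigma a(u)$. Its poles are bounded by $D_\omega - D' \leq D$, and its class in $V$ is $j$. So $(u, L) \in \cM$.

Let $\nu : \RR \to V$ be smooth, small and supported in $(0,1)$. On $[0, 2\pi]$ set
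\begin{equation} \label{test}
j(\sigma) \coloneqq \nu(\sigma) - \tfrac12 \nu(2 - \sigma/2),
\end{equation}
and solve \eqref{ODE} from a fixed $u(0) \in \Lambda$. Since $b$ is linear in $j$, we have $u(\sigma) = u(2 - \sigma/2)$ for $\sigma \in [2,4]$. Thus $u$ retraces its path and is periodic. For a polynomial $q$ and a polynomial $1$-form $\alpha$ on $V$, both homogeneous of degree $d \geq 1$ under dilations, we have
\begin{equation} \label{test integrals}
\int_{S^1} q(j) \, d\sigma = \big( 1 + 2 (-\tfrac12)^d \big) \int_0^1 q(\nu) \, d\sigma, \qquad \int_j \alpha = \big( 1 - (-\tfrac12)^d \big) \int_\nu \alpha.
\end{equation}
The first prefactor is non-zero for $d \geq 2$, and the second for all $d \geq 1$.

\medskip

We can now prove independence. It suffices to consider charges $Q_1, \ldots, Q_s$ coming from linearly independent homogeneous elements of $I \otimes \cO$. Their densities $q_1, \ldots, q_s$ have degree at least two, and they are linearly independent by \eqref{balanced}. Take $\nu = \sum_{l=1}^s \psi_l v_l$, where the $\psi_l$ are disjoint translates of a non-negative bump function and the $v_l \in V$ are small. By \eqref{test integrals},
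\begin{equation*}
Q_k = c_k \sum_{l=1}^s q_k(v_l), \qquad c_k \neq 0.
\end{equation*}
The images of the differentials of $(q_1, \ldots, q_s)$ at small $v \in V$ span $\CC^s$, since otherwise a non-trivial combination of the $q_k$ would be constant. So $s$ of these images already span. At the corresponding $(v_1, \ldots, v_s)$, the map $(Q_1, \ldots, Q_s)$ has surjective differential. Hence the $dQ_k$ are linearly independent at a point of $\cM$.

\medskip

For maximality, let $F = \int d\sigma \, q$ be as in part $(iii)$. We first check that $q$ depends only on $j$. Invariance under $\varepsilon = \psi(\sigma) Y$, for all functions $\psi$ and a fixed holomorphic germ $Y$, reads
\begin{equation*}
\partial_\sigma \big( dq(\varphi Y) \big) = dq([\cL, Y]).
\end{equation*}
Constant loops show that the right hand side vanishes identically, so $q$ is adjoint invariant. Then $dq(\varphi Y)$ is independent of $\cL$. It is thus a $\g$-invariant linear form in $Y$, and so vanishes because $\g$ is semisimple. Hence $q$ is an invariant polynomial on $V$.

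By \eqref{residue bracket} and \eqref{gradient}, the bracket $\{ F, Q_{P,f} \}$ is a non-zero multiple of $\int_j \alpha_{P,f}$, where
\begin{equation*}
\alpha_{P,f} \coloneqq dq \big( f \, dP^\sharp \big)
\end{equation*}
is a polynomial $1$-form on $V$. Suppose that all these brackets vanish on $\cM$. Evaluate them on the loops \eqref{test}, and separate the homogeneous components by rescaling $\nu$. By \eqref{test integrals}, each component of $\alpha_{P,f}$ has zero integral along every loop based at $0$. So $\alpha_{P,f}$ is closed.

For $P = \frac12 \langle \cdot, \cdot \rangle$, closedness says that $d^2 q(f v, v') = d^2 q(v, f v')$. The homogeneous components of $q$ are therefore balanced. Let $f_k$ be a basis of $\cO$. By \eqref{balanced},
\begin{equation*}
q = q(0) + \sum_k \tr \big( f_k H_k(j) \big)
\end{equation*}
for unique polynomials $H_k$ on $\g$ without constant term. By uniqueness they are $G$-invariant.

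Now let $P \in I$ be arbitrary. The restriction of $\alpha_{P,f}$ to $\g \otimes 1 \subset V$ is $\sum_k \tr(f f_k) \beta(H_k, P)$. Letting $f$ run through the basis dual to the $f_k$, we see that each $\beta(H_k, P)$ is closed. By the Proposition, $H_k \in I$ for all $k$. This proves part $(iii)$ and completes the proof of the Theorem.

\section{Discussion} \label{sec: discussion}

\subsection{$\sigma$-models on moduli spaces of bundles}

Let $\Gamma$ be trivial and $C$ have genus $g$. Let $\omega$ have double poles and simple zeroes, and take $D = D' = \frac12 D_\omega$. Set $\epsilon_x = 1$ on one half of the zeroes and $\epsilon_x = -1$ on the other. The boundary conditions found after \eqref{Ham} are then those of the $\sigma$-models of \cite{CY}, whose zero curvature formulation was established by Derryberry \cite{De}.

There are no currents in this case, and $\cM$ is the cotangent bundle of the loop space of $\Lambda$. By \eqref{Gaudin Lax}, the densities in \eqref{charges} are homogeneous of degree $n+1$ in $p$ and $\partial_\sigma u$. These models therefore have
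\begin{equation*}
(2g - 2 + 2 \deg D) \, \mult(n)
\end{equation*}
independent commuting local charges in each degree $n+1$.

\subsection{Multiple zeroes and fixed points}

Consider a double zero with trivial stabiliser, and a coordinate in which $\omega = z^2 dz$. Each $P \in I$ gives the two densities
\begin{equation*}
P(\cL(0)) \qquad \text{and} \qquad \langle P^\sharp(\cL(0)), \partial_z \cL(0) \rangle.
\end{equation*}
Evaluation at the zero, as in \cite{LMV}, produces only the first. With both included, the number of charges does not drop when zeroes of $\omega$ collide.

Part $(ii)$ also applies at fixed points of $\Gamma$. Suppose that $x$ has stabiliser $\ZZ_T$, acting on $\g$ by inner automorphisms, and that $m_x = T - 1$. The invariant sections are the $z^k dz^{1-n}$ with $0 \leq k \leq T - 2$ and $k \equiv n - 1 \bmod T$. There is one such section unless $T$ divides $n$, in which case there is none. This accounts for the exponents found to be missing at cyclotomic zeroes in \cite{LMV}. We have not proved independence or maximality at such points.

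\subsection{Remaining questions}

We have worked over $\CC$, and away from framed bundles with infinitesimal automorphisms. The reality conditions of the dihedral models of \cite{V1} still have to be imposed. Part $(i)$ allows the pole structure of affine Toda theory, but the Toda Hamiltonian is not attached to a zero of $\omega$ and is not among the charges \eqref{charges}. Finally, the maximality in $(iii)$ concerns polynomial densities in $L$ without $\sigma$-derivatives, and does not assert Liouville completeness. The residue formula \eqref{residue bracket} holds for all point observables, so it can be used to study densities with derivatives as well.

\end{document}
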